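\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{RPL*}{Relation to previous literature}
\newtheorem*{OTP*}{Organization of this paper}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bn}{\bar{\nabla}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Rescaled Ricci-mean curvature flows]
{A short proof of the convergence of rescaled Ricci-mean curvature flows in gradient shrinking Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yamamoto \cite{Yamamoto} showed that a mean curvature flow with a type I bound, moving in the Ricci flow of a gradient shrinking Ricci soliton, subconverges after rescaling to a self-shrinker.
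We give a short proof.
All derivative estimates come from Bochner's formula for scalar functions, with no evolution equation for the second fundamental form, and Stone's estimate is not needed.
The estimates are local in the ambient manifold, so a non-compact soliton only needs to have bounded scalar curvature.
\end{abstract}

\keywords{mean curvature flow, Ricci flow, self-shrinker, Bochner formula}

\maketitle

\section{Introduction}\label{Intro}
Let $M$ be a compact $m$-dimensional manifold without boundary, and let $g_t$, $t\in[0,T)$, be a Ricci flow on a connected manifold $N$.
A smooth family of immersions $F_t:M\to N$ is a \emph{Ricci-mean curvature flow} along $g_t$ if
\[\frac{\partial F_t}{\partial t}=H(F_t).\]
Here the mean curvature vector $H(F_t)$ is the trace of the second fundamental form $A(F_t)$, and both are taken with respect to $g_t$.
For the static Euclidean metric, Huisken \cite{Huisken} showed that type I singularities are modeled on self-shrinkers.
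Yamamoto \cite{Yamamoto} extended this to the Ricci flows generated by shrinking solitons.
The purpose of this paper is to give a simpler proof of his result, whose setting is as follows.

Let $(N,g,f)$ be a complete gradient shrinking Ricci soliton, normalized by
\[\Ric(g)+\Hess f=\tfrac12 g,\qquad R(g)+|\bn f|^2=f,\]
where $\bn$ is the gradient on $(N,g)$.
The vector field $\bn f$ is complete \cite{Zhang}.
Given $0<T<\infty$, let $\Phi_t$ be the flow of $(T-t)^{-1}\bn f$ with $\Phi_0=\mathrm{id}_N$, and put
\[g_t:=(T-t)\Phi_t^*g,\qquad f_t:=f\circ\Phi_t.\]
Then $g_t$ is a Ricci flow. Its reduced distance is
\[\ell_{q_2,t_2}(q_1,t_1):=\frac{1}{2\sqrt{t_2-t_1}}\inf_\gamma\int_{t_1}^{t_2}\sqrt{t_2-t}\,\bigl(R(g_t)+|\dot\gamma|_{g_t}^2\bigr)\,dt\qquad(t_1<t_2),\]
where $\gamma$ runs over curves with $\gamma(t_1)=q_1$ and $\gamma(t_2)=q_2$.
For a Ricci-mean curvature flow $F:M\times[0,T)\to N$ along $g_t$ we consider two conditions, labeled as in \cite{Yamamoto}.
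\begin{enumerate}
\item[(A2)] $\limsup_{t\to T}\bigl(\sqrt{T-t}\,\max_M|A(F_t)|\bigr)<\infty$.
\item[(B2)] For some $p_0\in M$ and all $(q,t_1)\in N\times[0,T)$,
\[\lim_{t\to T}\ell_{F_t(p_0),t}(q,t_1)=f_{t_1}(q).\]
\end{enumerate}
The \emph{rescaled flow} is the family of immersions into $(N,g)$ given by
\[\tilde F_s:=\Phi_t\circ F_t,\qquad s=-\log(T-t)\in[-\log T,\infty).\]

\begin{definition}\label{defconv}
Pointed immersions $X_j:(M,x_j)\to N$ \emph{converge} to a pointed immersion $X_\infty:(M_\infty,x_\infty)\to N$ if there are an exhaustion $\Omega_1\Subset\Omega_2\Subset\cdots$ of $M_\infty$ by open sets containing $x_\infty$, and diffeomorphisms $\Psi_j$ from $\Omega_j$ onto open subsets of $M$, such that $\Psi_j(x_\infty)=x_j$ and $X_j\circ\Psi_j\to X_\infty$ in $C^\infty$ on compact sets.
We call $X_\infty$ \emph{complete} if the metric $X_\infty^*g$ is complete.
\end{definition}

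The main results of \cite{Yamamoto} are contained in the next two theorems.

\begin{theorem}\label{maincomp}
Suppose that $N$ is compact and $F$ satisfies {\rm(A2)}.
For any $s_j\to\infty$ and any $x_j\in M$, a subsequence of $\tilde F_{s_j}:(M,x_j)\to N$ converges to a complete immersion $\tilde F_\infty:(M_\infty,x_\infty)\to N$ which is a self-shrinker:
\[H(\tilde F_\infty)=-\bn f^\bot.\]
\end{theorem}

\begin{theorem}\label{mainnoncomp}
Suppose that $N$ is non-compact, $R(g)$ is bounded, and $F$ satisfies {\rm(A2)} and {\rm(B2)}.
Then the conclusion of Theorem~\ref{maincomp} holds for any $s_j\to\infty$, with $x_j=p_0$.
\end{theorem}

\begin{remark}
In \cite{Yamamoto}, a non-compact $N$ is required to embed isometrically in a Euclidean space with bounds on the second fundamental form and all its derivatives.
By the Gauss equation, this implies our hypothesis on $R(g)$.
\end{remark}

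We deduce both theorems from one in which the soliton equation plays no role.

\begin{theorem}\label{general}
Let $(N,g)$ be any complete Riemannian manifold and $f$ any smooth function on $N$.
Let $X:M\times[s_0,\infty)\to N$ be a smooth family of immersions with $\sup|A|<\infty$ which solves the normalized mean curvature flow equation
\begin{equation}\label{nmcf}
\partial_sX=H+\bn f.
\end{equation}
If $s_j\to\infty$ and the sequence $X_{s_j}(x_j)$ is bounded in $N$, then a subsequence of $X_{s_j}:(M,x_j)\to N$ converges to a complete immersion with $H=-\bn f^\bot$.
\end{theorem}

\begin{RPL*}
The proof in \cite{Yamamoto} has two long parts.
The first bounds the derivatives of $A$. It uses Simons' identity in a moving background, evolution equations for all $\nabla^kA$, and a graded calculus of the resulting tensors.
The second bounds the second time derivative of the weighted volume. It uses a version of Stone's estimate \cite{Stone} and a further tensor computation.
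Gomes, Hudson and Yamamoto \cite{GHY} follow this approach for extended Ricci solitons, and Gomes, Hudson and Lemos \cite{GHL} prove an analogous result for Ricci--Bourguignon solitons.
The rescaled flows in both papers solve (\ref{nmcf}), so Theorem~\ref{general} also gives their convergence theorems in compact ambient spaces.

Our contribution is to replace the first part by one commutator formula for functions (Lemma~\ref{commutator}), applied repeatedly to the position vector.
The same formula controls time derivatives, and with a cutoff this reduces the second part to a few lines (Lemma~\ref{decay}).

The individual tools are known.
Treating a flow in $N$ as a forced flow in Euclidean space is a standard device (cf.\ White \cite{White}).
Tangential derivatives are classical in minimal surface theory (cf.\ Michael and Simon \cite{MichaelSimon}).
The test function in Proposition~\ref{estimates} is of the type used by Shi \cite{Shi} and by Ecker and Huisken \cite{EckerHuisken}.
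The monotonicity formula is due to Huisken \cite{Huisken} and, in solitons, to Lott \cite{Lott} and to Magni, Mantegazza and Tsatis \cite{MMT}.
Another known way around Stone's estimate is to take a limit of flows rather than of time slices, as for tangent flows (cf.\ \cite{Ilmanen}); we need no compactness theorem for flows.
The reduction to (\ref{nmcf}), the use of (B2) and the outline of Appendix~\ref{convsec} are taken from \cite{Yamamoto}, and we include their proofs.
For other compactness theorems for immersions, see Smith \cite{Smith} and Cooper \cite{Cooper}.

Beyond textbook Riemannian geometry, the proofs quote Nash's embedding theorem, the Cheeger--Gromov compactness theorem, and the growth estimate for $f$ of Cao and Zhou.
Each is stated where it is used.
\end{RPL*}

\begin{OTP*}
Section~\ref{pf} derives the three theorems from results proved later.
Section~\ref{MF} contains the monotonicity formula, and Section~\ref{NMCF} the estimates.
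Appendix~\ref{EvoEq} proves the commutator formula, and Appendix~\ref{convsec} extracts the limit.
\end{OTP*}

\section{Proofs of main theorems}\label{pf}
In the setting of Theorem~\ref{general}, let $h=X_s^*g$ be the induced metric.
Let $\nabla$, $\Delta$ and $d\mu$ be its connection, Laplacian and measure.
Functions on $N$ are pulled back by $X$ without change of notation, and we put
\[V:=H+\bn f^\bot.\]
By Nash's theorem \cite{Nash}, every Riemannian manifold, compact or not, has a smooth isometric embedding in some $\R^L$.
We fix one for $N$ and write $X=(X^1,\dots,X^L)$.
We use the following three facts.
\begin{enumerate}
\item[(i)] For each $k$ and each compact $K\subset N$, the norm $|\nabla^kX|$ is bounded on $X^{-1}(K)\subset M\times[s_0,\infty)$ (Proposition~\ref{estimates}).
\item[(ii)] For each smooth $\eta:N\to[0,1]$ with compact support, $\int_M\eta|V|^2e^{-f}d\mu\to0$ as $s\to\infty$ (Lemma~\ref{decay}).
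\item[(iii)] Immersions with the bounds in (i) and with bounded base points subconverge to a complete immersion (Proposition~\ref{compactness}).
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{general}]
By (i) and (iii), we may assume that $X_{s_j}\circ\Psi_j\to X_\infty$ as in Definition~\ref{defconv}, with $X_\infty$ complete.
Let $Q\subset M_\infty$ be compact, and choose $\eta$ as in (ii) with $\eta=1$ near $X_\infty(Q)$.
Then
\[\int_Q|V(X_\infty)|^2e^{-f}d\mu
=\lim_{j\to\infty}\int_{\Psi_j(Q)}\eta\,|V(X_{s_j})|^2e^{-f}d\mu=0\]
by (ii). As $Q$ is arbitrary, $V(X_\infty)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{maincomp}]
The map $\Phi_t$ is an isometry from $g_t$ to $(T-t)g$, and $\partial_s=(T-t)\partial_t$. Therefore
\[\partial_s\tilde F_s=(T-t)\Phi_{t*}H(F_t)+\bn f=H(\tilde F_s)+\bn f,
\qquad |A(\tilde F_s)|=\sqrt{T-t}\,|A(F_t)|.\]
The last quantity is bounded, by (A2) and the compactness of $M$.
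Every sequence in $N$ is bounded, so Theorem~\ref{general} applies to $X=\tilde F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainnoncomp}]
The preceding proof applies once we know that $\tilde F_s(p_0)$ stays in a bounded set.
By (A2) and the bound on $R(g)$, we have $R(g_t)+|H(F_t)|^2\le C/(T-t)$.
Testing the reduced distance with the curve $t\mapsto F_t(p_0)$ gives
\[\ell_{F_{t_2}(p_0),t_2}(F_{t_1}(p_0),t_1)
\le\frac{C}{2\sqrt{t_2-t_1}}\int_{t_1}^{t_2}\frac{dt}{\sqrt{t_2-t}}=C.\]
Letting $t_2\to T$, we get $f_{t_1}(F_{t_1}(p_0))\le C$ from (B2).
In other words, $f(\tilde F_s(p_0))\le C$ for all $s$.
By \cite[Theorem~1.1]{CaoZhou}, the potential of a complete non-compact gradient shrinking soliton satisfies $f\ge\frac14(r-c)^2$ outside a compact set, where $r$ is the distance from a fixed point and $c$ is a constant.
Hence $\{f\le C\}$ is bounded.
\end{proof}

\section{Monotonicity formula}\label{MF}
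From here through Appendix~\ref{EvoEq}, $X$ is a flow as in Theorem~\ref{general}.

\begin{proposition}\label{mono}
The weighted volume $\mathcal F(s):=\int_Me^{-f}d\mu$ satisfies
\[\mathcal F'(s)=-\int_M|V|^2e^{-f}d\mu.\]
In particular, $\mathcal F(s)\le\mathcal F(s_0)$ and $\int_{s_0}^\infty\int_M|V|^2e^{-f}d\mu\,ds\le\mathcal F(s_0)$.
\end{proposition}
\begin{proof}
The velocity (\ref{nmcf}) has normal part $V$ and tangential part $\nabla f$.
By the first variation formula for $d\mu$,
\begin{align*}
\partial_s(e^{-f}d\mu)
&=\bigl(\Delta f-\langle H,V\rangle-|\nabla f|^2-\langle\bn f,V\rangle\bigr)e^{-f}d\mu\\
&=\bigl(\dv(e^{-f}\nabla f)-|V|^2e^{-f}\bigr)d\mu.
\end{align*}
Integrate over $M$.
\end{proof}

\section{Estimates for normalized mean curvature flows}\label{NMCF}
We differentiate only scalar functions, using the tangential derivatives
\[D_au:=\langle\nabla X^a,\nabla u\rangle,\qquad Du:=(D_1u,\dots,D_Lu).\]
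Thus $Du$ is the gradient of $u$, viewed as a vector in $\R^L$, and the matrix $P:=DX$ is the orthogonal projection of $\R^L$ onto the tangent space of $M$.
The operators $D$, $\nabla$ and $\Box:=\partial_s-\Delta$ act on vector-valued functions entry by entry.
The second fundamental form of $M$ in $\R^L$ is
\[B:=\nabla^2X=A+X^*A^N,\]
where $A^N$ is that of $N$ in $\R^L$.
Since $h=\sum_adX^a\otimes dX^a$, we have $|Du|=|\nabla u|$ and
\begin{equation}\label{hess}
du=\sum_aD_au\,dX^a,\qquad \nabla^2u=\sum_{a,b}D_bD_au\,dX^b\otimes dX^a.
\end{equation}
The second identity is the covariant derivative of the first. The additional term $\sum_aD_au\,B^a$ vanishes because $Du$ is tangent and $B$ is normal.

\begin{definition}
Let $J_k:=(X,DX,\dots,D^kX)$, a map from $M\times[s_0,\infty)$ to $N\times\R^{d}$ for some $d=d(k)$.
A function, possibly vector-valued, has \emph{order $k$} if it equals $\phi(J_k)$ for a smooth $\phi$ on $N\times\R^d$.
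A covariant tensor has \emph{order $k$} if it is a linear combination of products $dX^{a_1}\otimes\dots\otimes dX^{a_r}$ with coefficients of order $k$.
(So order $k$ implies order $k+1$.)
\end{definition}

Pull-backs of tensors on $N$ have order $0$, and $B$ has order $2$ by (\ref{hess}).
For $k\ge1$, products and contractions preserve order $k$, because $\langle dX^a,dX^b\rangle=D_aX^b$.
By the chain rule, $D$ raises the order of a function by one.
By (\ref{hess}), $\nabla$ does the same for tensors of order $k\ge1$.
It follows that $\nabla^kX$ has order $k$, and that
\begin{equation}\label{ordertwo}
A,\quad H,\quad V=H+(1-P)\bn f,\quad \Ric(h),\quad \partial_sh\qquad\text{have order }2.
\end{equation}
For the last two we use the Gauss equation in $\R^L$ and the first variation of the metric under (\ref{nmcf}), which is $\partial_sh=-2\langle H,A\rangle+2X^*\Hess f$.

\begin{proposition}\label{estimates}
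For each $k$, the map $J_k$ is bounded on $X^{-1}(K)$ for every compact $K\subset N$.
The same is true of every function or tensor of order $k$, in particular of $\nabla^kX$.
\end{proposition}
\begin{proof}
For each $k$, the second assertion follows from the first, since $|dX^a|\le1$.
We have $|P|=\sqrt m$, and differentiating $P_{ab}=\langle\nabla X^a,\nabla X^b\rangle$ gives $|D^2X|=|\nabla P|\le2|B|$.
So the case $k\le2$ follows from the bound on $A$.

Assume the statement for some $k\ge2$, and put
\[U:=J_k,\qquad y:=|DU|,\qquad z:=|D^2U|.\]
Take a smooth $\eta:N\to[0,1]$ with compact support $K'$ and with $\eta=1$ on $K$.
We must bound $y$ on $X^{-1}(K)$.
We work on $X^{-1}(K')$, where $U$ is bounded, and write $c,C$ for positive constants independent of the point and the time.
By Proposition~\ref{evolution},
\[|\Box U|\le C(1+y),\qquad|\Box DU|\le C(y+y^2+z).\]
Let $\psi:=\Lambda+|U|^2$, where the constant $\Lambda\ge1$ is so large that $\psi\ge16|U|^2$. Then
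\begin{align*}
\Box\psi&=-2y^2+2\langle U,\Box U\rangle\le-2y^2+C(1+y),\\
\Box y^2&=-2z^2+2\langle DU,\Box DU\rangle\le-z^2+C(1+y^3),\\
2|\langle\nabla\psi,\nabla y^2\rangle|&\le8|U|y^2z\le y^4+\psi z^2.
\end{align*}
Hence $w:=\psi y^2$ satisfies
\[\Box w=y^2\Box\psi+\psi\Box y^2-2\langle\nabla\psi,\nabla y^2\rangle\le-y^4+C(1+y^3)\le-cw^2+C.\]

Suppose that $\eta^2w$ attains a positive maximum over $M\times[s_0,S]$ at a time $s>s_0$.
At that point $\eta\nabla w=-2w\nabla\eta$.
The functions $|\nabla\eta|^2$ and $\Box\eta^2$ have order $2$ by (\ref{nmcf}) and (\ref{hess}), so they are bounded. Thus
\[0\le\Box(\eta^2w)=\eta^2\Box w+w\,\Box\eta^2+8w|\nabla\eta|^2\le-c\eta^2w^2+C(1+w).\]
Multiplying by $\eta^2$ gives $c(\eta^2w)^2\le C(1+\eta^2w)$, which bounds the maximum independently of $S$.
At $s=s_0$, the function $\eta^2w$ is bounded because $M$ is compact.
So $\eta^2w$ is bounded for all time, and $y^2\le\eta^2w$ on $X^{-1}(K)$.
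\end{proof}

\begin{lemma}\label{decay}
Let $\eta:N\to[0,1]$ be smooth with compact support $K$. Then
\[E(s):=\int_M\eta|V|^2e^{-f}d\mu\to0\qquad\text{as }s\to\infty.\]
\end{lemma}
\begin{proof}
The integrand $\rho:=\eta|V|^2e^{-f}$ has order $2$.
By Proposition~\ref{evolution} and (\ref{hess}), $\partial_sJ_2=\Box J_2+\Delta J_2$ has order $4$.
So the integrand of
\[E'(s)=\int_M\bigl(\partial_s\rho+\tfrac12\rho\tr_h\partial_sh\bigr)d\mu\]
has order $4$, and it vanishes outside $X^{-1}(K)$.
By Proposition~\ref{estimates}, and since $f$ is bounded on $K$, its absolute value is at most $Ce^{-f}$.
Proposition~\ref{mono} now shows that $|E'|\le C':=C\mathcal F(s_0)$ and that $E$ is integrable.
As $E\ge0$, we conclude that $E(s)^2\le2C'\int_s^\infty E\to0$.
\end{proof}

\appendix

\section{Evolution equations}\label{EvoEq}
This appendix uses the notation of Section~\ref{NMCF} and the facts (\ref{hess}) and (\ref{ordertwo}), but none of the estimates.
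Since $\Delta X=\tr_hB$, the mean curvature cancels in $\Box X$, and
\begin{equation}\label{boxX}
\Box X=\bn f-\tr_hX^*A^N\qquad\text{has order }1.
\end{equation}

\begin{lemma}\label{commutator}
There are matrix-valued functions $\alpha$ and $\beta$ of order $2$ such that every smooth function $u$ on $M\times[s_0,\infty)$ satisfies
\[\Box Du=D\Box u+\alpha\,Du+\beta\,D^2u.\]
\end{lemma}
\begin{proof}
For any time-dependent metric $h$, the polarized Bochner formula gives
\begin{align*}
\Box\langle\nabla v,\nabla u\rangle
={}&\langle\nabla v,\nabla\Box u\rangle+\langle\nabla\Box v,\nabla u\rangle\\
&-(\partial_sh+2\Ric(h))(\nabla v,\nabla u)-2\langle\nabla^2v,\nabla^2u\rangle.
\end{align*}
Take $v=X^a$. The left side is $\Box D_au$, and the first term on the right is $D_a\Box u$.
The other terms are contractions of $du$ or $\nabla^2u$ with $d\Box X^a$, with $(\partial_sh+2\Ric(h))\otimes dX^a$, and with $B^a$.
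These tensors have order $2$ by (\ref{boxX}), (\ref{ordertwo}) and (\ref{hess}).
Now substitute (\ref{hess}) for $du$ and $\nabla^2u$.
\end{proof}

\begin{proposition}\label{evolution}
For every $k\ge0$, the function $\Box J_k$ has order $k+1$.
If $k\ge2$, then $U=J_k$ satisfies
\[\Box U=c_0+c_1\,DU,\qquad\Box DU=c_2\,DU+c_3\,(DU\otimes DU)+c_4\,D^2U\]
with coefficients $c_0,\dots,c_4$ of order $k$.
\end{proposition}
\begin{proof}
The case $k=0$ is (\ref{boxX}).
Let $k\ge1$ and suppose that $\Box J_{k-1}=\phi(J_k)$.
By Lemma~\ref{commutator} and the chain rule,
\[\Box DJ_{k-1}=d\phi(J_k)\,DJ_k+\alpha\,DJ_{k-1}+\beta\,D^2J_{k-1}.\]
The entries of $DJ_{k-1}$ and $D^2J_{k-1}$ are among those of $DJ_k$.
So the right side is linear in $DJ_k$, with coefficients of order $\max\{k,2\}$.
Since $J_k=(X,DJ_{k-1})$, this and (\ref{boxX}) show that $\Box J_k$ has order $k+1$.
For $k\ge2$ they also give the formula for $\Box U$.
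One more use of Lemma~\ref{commutator} gives
\[\Box DU=D(c_0+c_1\,DU)+\alpha\,DU+\beta\,D^2U.\]
This has the stated form by the chain rule, because $c_0$ and $c_1$ are smooth functions of $U$.
\end{proof}

\section{Convergence of submanifolds}\label{convsec}
We use the Cheeger--Gromov compactness theorem in the following form; see \cite[Theorem~7.1.3]{Topping} or \cite[Chapter~5]{MorganTian}.

\begin{theorem}\label{CG}
Let $(M_j,h_j,x_j)$ be complete connected pointed Riemannian $m$-manifolds with $\inf_j\inj(x_j)>0$.
Suppose that, for all $k\ge0$ and $r>0$, the norm $|\nabla^k\Rm(h_j)|$ is bounded on the ball of radius $r$ about $x_j$, uniformly in $j$.
Then, along a subsequence, there are a complete connected pointed Riemannian manifold $(M_\infty,h_\infty,x_\infty)$ and maps $\Psi_j:\Omega_j\to M_j$ as in Definition~\ref{defconv} such that $\Psi_j^*h_j\to h_\infty$ in $C^\infty$ on compact sets.
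\end{theorem}

\begin{proposition}\label{compactness}
Let $(N,g)$ be complete and isometrically embedded in $\R^L$.
Let $X_j:(M,x_j)\to N$ be immersions such that $X_j(x_j)$ is bounded in $N$.
Suppose that, for all $k$ and all compact $K\subset N$, the norm $|\nabla^kX_j|$ is bounded on $X_j^{-1}(K)$, uniformly in $j$.
Then a subsequence converges to a complete immersion.
\end{proposition}
\begin{proof}
Let $M_j$ be the component of $M$ containing $x_j$, with the metric $h_j=X_j^*g$.
Since $X_j$ does not increase distances, the balls of a given radius about $x_j$ are all mapped into one compact subset of $N$.
By the Gauss equation, $\Rm(h_j)$ is quadratic in $\nabla^2X_j$.
So the curvature hypothesis of Theorem~\ref{CG} holds.

Choose $b\ge1$ with $|\nabla^2X_j|\le b$ on the unit ball about $x_j$ for all $j$.
Let $\gamma$ be a unit speed geodesic from $x_j$ of length less than $1/b$.
The sectional curvatures along $\gamma$ are at most $b^2$, so $\gamma$ has no conjugate points.
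The curve $\sigma=X_j\circ\gamma$ in $\R^L$ has $|\sigma''|\le b$.
Hence $\langle\sigma'(t),\sigma'(0)\rangle\ge1-bt>0$, and $\gamma$ is not a loop.
By Klingenberg's lemma, $\inj(x_j)$ is the smaller of the conjugate radius at $x_j$ and half the length of a shortest geodesic loop at $x_j$.
Therefore $\inj(x_j)\ge1/(2b)$.

Apply Theorem~\ref{CG} and put $Y_j:=X_j\circ\Psi_j$, so that $Y_j^*g\to h_\infty$.
As $Y_j(x_\infty)$ is bounded, each compact subset of $M_\infty$ is mapped into a fixed compact subset of $N$ for large $j$.
On it, all covariant derivatives of $Y_j$ with respect to $Y_j^*g$ are bounded uniformly in $j$.
These metrics converge smoothly, so the partial derivatives of $Y_j$ in fixed charts are locally uniformly bounded too.
By the Arzel\`a--Ascoli theorem, a subsequence converges in $C^\infty$ on compact sets to a map $X_\infty:M_\infty\to N$.
Since $X_\infty^*g=h_\infty$, this map is a complete immersion.
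\end{proof}

\end{document}
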